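\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\title{Aperiodic symplectic forms from two-forms with poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Usher's theorem that many familiar closed manifolds carry a symplectic form for which some nonconstant autonomous Hamiltonian has only constant periodic orbits. The manifolds include homotopy elliptic surfaces, Gompf's four-manifolds with prescribed fundamental group, and simply connected minimal four-manifolds realizing all but finitely many pairs $(\chi,c)$ with $0\leq c\leq 8\chi+2$. These are symplectic sums along tori. We perturb each summand separately, by a closed two-form with a prescribed pole along the torus. The two perturbations match exactly, so the cohomology of the sum never has to be computed.
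\end{abstract}

\maketitle

\section{Introduction}

On a closed connected symplectic manifold $(X,\omega)$, each smooth function $H$ determines a vector field $X_H$ through the equation $\omega(X_H,\cdot)=-dH$. The critical points of $H$ are constant periodic orbits of $X_H$, and one would like to know whether a nonconstant $H$ must have any others. Hofer and Zehnder \cite{HZ1} proved the corresponding statement for compactly supported functions on $\R^{2n}$, and it holds on $X$ whenever the Hofer--Zehnder capacity \cite{HZ94} is finite. Zehnder \cite{Ze} found that it fails on tori with suitable irrational symplectic forms. We use Usher's name for this phenomenon.

\begin{definition}
The form $\omega$ is \emph{aperiodic} if, for some nonconstant smooth $H\co X\to\R$, every periodic orbit of $X_H$ is constant.
\end{definition}

All nonzero multiples of such an $H$ have the same orbits, so an aperiodic form has infinite Hofer--Zehnder capacity. Usher showed that Zehnder's tori are far from the only examples:

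\begin{theorem}[{\cite[Theorem 1.6]{U}}]\label{main}
Each of the following closed manifolds admits an aperiodic symplectic form.
\begin{itemize}
\item[(i)] For $n\geq 2$, the elliptic surfaces $E(n)_{p,q}$ with $p,q\in\Z_+$, and the knot surgery manifolds $E(n)_K$ of \cite{FS} with $K$ a fibered knot.
\item[(ii)] The four-manifold $X_G$ with fundamental group $G$ that \cite[Theorem 4.1]{Gom} associates to a nonempty finite presentation of $G$, and the minimal four-manifolds of \cite[Theorem 6.2]{Gom} with fundamental group $G$ and prescribed Euler characteristic and signature.
\item[(iii)] Simply connected minimal four-manifolds from the constructions of \cite{ABBKP} realizing all but finitely many integer pairs $(\chi,c)$ with $0\leq c\leq 8\chi+2$. Here $\chi=(e+\sigma)/4$ and $c=2e+3\sigma$, where $e$ is the Euler characteristic and $\sigma$ the signature.
\item[(iv)] The product $X_\psi=S^1\times T_\psi$, where $T_\psi$ is the mapping torus of a linear symplectomorphism $\psi\in SL(2n-2,\Z)\cap Sp(2n-2,\R)$ of $T^{2n-2}$ having $1$ as an eigenvalue.
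\end{itemize}
\end{theorem}

\begin{proof}
Parts (i)--(iii) are proved in Sections \ref{elliptic}--\ref{geog}, and part (iv) in Section \ref{tori}.
\end{proof}

The purpose of this paper is to simplify the proof of this theorem. The only earlier proof we know is Usher's, whose construction is also the one invoked in Beiner's recent work \cite{Be} on alternative ECH capacities.

\subsection{Summary of the argument}
Part (iv) follows from an explicit formula. For the other parts we keep Usher's idea of placing Zehnder's flow on the neck of a symplectic sum along tori. The homological condition under which this can be done (see Proposition \ref{sum}) and most of the decompositions in Section \ref{ex} are also his. What changes is how the perturbation is obtained.

In \cite{U} the sum is formed first and perturbed afterwards. One must then decide which cohomology classes on the neck extend over the glued manifold. This is done by relating the sum to the symplectic cut and combining a Mayer--Vietoris sequence, the Gysin sequence and the exact sequences of two pairs. The calculation prescribes only the fiber integral of the class on the neck, and a separate lemma, based on the coisotropic neighborhood theorem, analyzes the resulting flows.

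We work instead in one closed summand $M$ at a time. Let $x,y$ be coordinates on the torus $T\subset M$ and let $\theta$ be the angle around it. If the $y$-circle is null-homologous in $M$, then Stokes' theorem and Poincar\'e duality show that the singular form $d\theta\wedge dx$ extends to a closed form on $M\setminus T$, up to a smooth closed error near $T$. \emph{Because $T$ is symplectic, this error can be cancelled by a multiple of the symplectic form and an exact form.} The perturbations of the two summands therefore fit together with no further matching condition, and on the neck they produce exactly the vector field $\partial_\theta+u\partial_y$, for any small $u$ we choose.

The extension step is a smooth version of the classical construction of forms with prescribed residue (compare Leray \cite{Ler}). Its homological counterpart is the well-known relation between rim tori and vanishing surfaces in a fiber sum; see for instance \cite{Ha}. Usher's calculation also covers sums in higher dimensions and along tori with nontrivial normal bundle. Theorem \ref{main} does not require these, and we do not treat them.

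\subsection{Outline of the paper}
Section \ref{pert} constructs the aperiodic forms. Section \ref{ex} recalls how the manifolds in Theorem \ref{main} are built and checks that the construction applies to them.

\section{Perturbing the summands}\label{pert}

\subsection{Zehnder's flow}
Let $V=\R^{2n-2}/\Z^{2n-2}$, with its standard symplectic form $\omega_V$. Write $s$ and $\theta$ for the first two coordinates on $\R\times(\R/\Z)\times V$.

\begin{lemma}\label{flow}
Let $v\in\Z^{2n-2}$ be nonzero, viewed as a constant vector field on $V$, and let $u$ be irrational. Then
\[ \Omega_u=\omega_V+(ds+u\,\iota_v\omega_V)\wedge d\theta \]
is symplectic, and every periodic orbit of a Hamiltonian of the form $f(s)$ is constant.
\end{lemma}

\begin{proof}
The form has constant coefficients and $\Omega_u^n=n\,\omega_V^{n-1}\wedge ds\wedge d\theta$, so it is symplectic. Since
\[ \iota_{\partial_\theta+uv}\,\Omega_u=u\,\iota_v\omega_V-(ds+u\,\iota_v\omega_V)=-ds, \]
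the Hamiltonian vector field of $f(s)$ is $f'(s)(\partial_\theta+uv)$. If an orbit closes at time $t>0$, then $\ell=tf'(s)$ is an integer and $\ell uv$ is an integer vector. This forces $\ell=0$, so the orbit is constant.
\end{proof}

\subsection{Two-forms with poles}
Let $(M,\omega)$ be a closed symplectic four-manifold and $T\subset M$ a symplectic torus of square zero. Rescale $\omega$ so that $T$ has area one, and identify $T$ with $((\R/\Z)^2,dx\wedge dy)$. For any framing of $T$, the symplectic neighborhood theorem gives a neighborhood $N\cong D^2\times T$ inducing that framing, on which
\begin{equation}\label{nbhd}
\omega=dx\wedge dy+dr\wedge d\theta .
\end{equation}
Here points of the disc are written as $\sqrt{r/\pi}\,e^{2\pi i\theta}$, with $0\leq r<\ep$ and $\theta\in\R/\Z$.

\begin{lemma}\label{pole}
Suppose that the circle $\{x=0\}\subset T$ vanishes in $H_1(M;\R)$. Then there is a closed two-form $\eta$ on $M\setminus T$ that equals $d\theta\wedge dx$ near $T$.
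\end{lemma}

\begin{proof}
Choose a function $\rho$ with compact support in $N$ that equals $1$ on a smaller tubular neighborhood $N'$ of $T$. Then
\[ \tau=d\rho\wedge d\theta\wedge dx \]
is a smooth closed three-form on $M$, supported in $N\setminus N'$. By hypothesis any closed one-form $\lambda$ on $M$ has zero period on $\{x=0\}$, so $\lambda|_N=a\,dx+dg$ for a constant $a$ and a function $g$. As $\tau\wedge dx=0$,
\[ \int_M\tau\wedge\lambda=\int_N\tau\wedge dg=-\int_N d(g\tau)=0. \]
Poincar\'e duality now gives $\tau=d\kappa$ for some $\kappa\in\Omega^2(M)$.

On $N'$ the form $\kappa$ is closed, and $H^2(N';\R)$ is spanned by $[\omega]$. Thus $\kappa|_{N'}=b\omega+d\nu$ for a constant $b$ and a one-form $\nu$. Let $\tilde\nu\in\Omega^1(M)$ agree with $\nu$ near $T$, and put
\[ \eta=\rho\,d\theta\wedge dx-(\kappa-b\omega-d\tilde\nu). \]
Then $d\eta=\tau-\tau=0$, and the term in parentheses vanishes near $T$.
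\end{proof}

\subsection{Sums}
We recall the symplectic sum \cite{Gom}, \cite{MW} of two pairs $(M_+,T_+)$ and $(M_-,T_-)$ as above. It depends on an orientation-preserving identification of $T_+$ and $T_-$ with a single torus $T$, and on an orientation-reversing isomorphism of their normal bundles. By Moser's theorem the identification may be isotoped to preserve area. Choose framings in which the bundle isomorphism is complex conjugation, and corresponding neighborhoods $N_\pm$ as in (\ref{nbhd}). The sum is
\[ X=(M_-\setminus T_-)\ \cup\ \big((-\ep,\ep)\times(\R/\Z)\times T\big)\ \cup\ (M_+\setminus T_+), \]
where $(r,\theta,x,y)\in N_\pm\setminus T_\pm$ is glued to the point $(\pm r,\pm\theta,x,y)$ of the middle piece, called the neck. Its symplectic form $\omega$ is the given one on $M_\pm\setminus T_\pm$, and is $dx\wedge dy+ds\wedge d\theta$ in the coordinates $(s,\theta,x,y)$ of the neck.

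\begin{prop}\label{sum}
Suppose that some nonzero class in $H_1(T;\R)$ vanishes in both $H_1(M_+;\R)$ and $H_1(M_-;\R)$. Then there is a closed two-form $\eta$ on $X$ such that $\omega+u\eta$ is an aperiodic symplectic form for every irrational $u$ sufficiently close to zero.
\end{prop}

\begin{proof}
The common kernel is a rational subspace, so it contains a primitive integral class. After changing the coordinates on $T$ by an element of $SL(2,\Z)$, we may assume that this is the class of $\{x=0\}$. Lemma \ref{pole} gives closed forms $\eta_\pm$ on $M_\pm\setminus T_\pm$. In the coordinates of the neck, $\eta_+$ and $-\eta_-$ both equal $d\theta\wedge dx$ near $s=0$, so together they extend to a closed form $\eta$ on $X$.

Since $X$ is compact, $\omega+u\eta$ is symplectic for small $|u|$. On some portion $\{|s|<\delta\}$ of the neck it equals
\[ dx\wedge dy+(ds-u\,dx)\wedge d\theta, \]
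which is the form $\Omega_u$ of Lemma \ref{flow} with $v=\partial_y$. Take $H=f(s)$, where $f$ is a nonzero smooth function with compact support in $(-\delta,\delta)$, and extend $H$ by zero. For irrational $u$ all of its periodic orbits are constant.
\end{proof}

\section{Examples}\label{ex}

\subsection{Mapping tori}\label{tori}
Let $\psi$ be as in Theorem \ref{main}(iv). The integer matrix $\psi-1$ is singular, so $\psi v=v$ for some nonzero $v\in\Z^{2n-2}$. The manifold $X_\psi$ is the quotient of $\R\times(\R/\Z)\times V$ by
\[ (s+1,\theta,q)\sim(s,\theta,\psi(q)). \]
As $\psi$ preserves $\omega_V$ and $v$, the form $\Omega_u$ descends to $X_\psi$, and so does $H=\cos 2\pi s$. Lemma \ref{flow}, with any irrational $u$, proves part (iv).

For each remaining manifold we apply Proposition \ref{sum} to a decomposition in which
\begin{equation}\tag{$*$}\label{star}
\pi_1(M_-)=1\quad\text{and}\quad H_1(T_+;\R)\to H_1(M_+;\R)\text{ is not injective}.
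\end{equation}
The second condition is automatic if $\pi_1(M_+)$ is cyclic.

\subsection{Elliptic surfaces and knot surgery}\label{elliptic}
Logarithmic transformations and knot surgery take place near fibers of $E(n)$, which we may choose in the second summand of the fiber sum $E(n)=E(n-1)\#_fE(1)$. Hence, for $n\geq2$,
\[ E(n)_{p,q}=E(n-1)\#_fE(1)_{p,q},\qquad E(n)_K=E(n-1)\#_fE(1)_K . \]
The complex surface $E(n-1)$ is simply connected, and $E(1)_{p,q}$ has fundamental group $\Z/\gcd(p,q)$; see \cite[Chapters 3 and 8]{GS} for these facts about elliptic surfaces. Compact complex surfaces with even $b_1$ are K\"ahler \cite[Theorem IV.3.1]{BHPV}, so both are symplectic with symplectic regular fibers. For fibered $K$, the manifold $E(1)_K$ is simply connected and is obtained from $E(1)$ by a symplectic sum along one fiber \cite{FS}, so a second fiber remains symplectic. Both decompositions are thus symplectic sums satisfying (\ref{star}), which proves part (i).

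\subsection{Prescribed fundamental groups}\label{groups}
Gompf's construction \cite[proof of Theorem 4.1]{Gom} begins with a closed surface $F$, a symplectic form on $F\times T^2$, and disjoint square-zero symplectic tori $T_0,\dots,T_m$. Here $T_0=\{z\}\times T^2$, while for $i\geq1$ the torus $T_i$ is a small perturbation of $\gamma_i\times\alpha$, with $\gamma_i$ an immersed loop in $F$ and $\alpha$ an essential circle in $T^2$. A nonempty presentation gives $m\geq 1$. To obtain $X_G$, one sums along each $T_i$ with a fiber of $E(1)$, or of $E(2)$ in the spin version. The complements of these fibers are simply connected. The manifolds of \cite[Theorem 6.2]{Gom} are obtained by attaching further symplectic summands along tori $\{w\}\times T^2$. Let $W\subset F$ be the finite set of points $w$ used; it avoids $z$ and the $\gamma_i$, and is empty for $X_G$ itself.

Perform the sum along $T_1$ last. Thus $M_-$ is the elliptic surface attached there, and $M_+$ is the result of all the other sums. Let $\gamma\subset T_1$ be the essential circle corresponding to $\{pt\}\times\alpha$. It is homotopic in $(F\setminus W)\times T^2$ to $\{z'\}\times\alpha$, where $z'\neq z$ is close to $z$. A generic homotopy meets $T_0,T_2,\dots,T_m$ in finitely many points. Deleting small discs about these points shows that, in $M_+$, the circle $\gamma$ is homologous to $\{z'\}\times\alpha$ plus a signed sum of meridians of these tori. Each of the latter circles lies in one of the simply connected fiber complements that have been glued in. So $[\gamma]=0$ in $H_1(M_+;\R)$, and (\ref{star}) holds. This proves part (ii).

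\subsection{Geography}\label{geog}
The numbers $\chi$ and $c$ add under sums along tori, and $\sigma=c-8\chi$. We use the following closed symplectic four-manifolds from \cite{ABBKP}. All the tori mentioned have square zero, and are symplectic after the perturbations made there.
\begin{itemize}
\item[(a)] The surfaces $E(k)$ for $k\geq1$, Gompf's manifold $S_{1,1}$, and the minimal manifold $S$ in the proof of \cite[Theorem 24]{ABBKP}. They have $(\chi,c)=(k,0)$, $(2,1)$ and $(45,364)$ respectively, and each contains a torus with simply connected complement.
\item[(b)] For $c'$ even and $0\leq c'\leq 8\chi'-2$, manifolds $Z$ with $(\chi,c)=(\chi',c')$ whose fundamental group is cyclic and carried by a torus \cite[proofs of Theorems 22 and 23]{ABBKP}. For $c'=0$ these are elliptic surfaces. Otherwise $Z$ comes from a ``telescoping triple,'' a manifold with fundamental group $\Z^2$ and two distinguished tori, by a Luttinger surgery or a sum with some $E(k)$ along one of the tori.
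\item[(c)] For $j\geq1$, the telescoping sum $B^j$ of $j$ copies of the manifold $B$ \cite[Sections 4 and 5]{ABBKP}. It is minimal, has $(\chi,c)=(j,6j)$, and contains disjoint tori $T_1,T_2$ such that the inclusions of $T_2$ and of $B^j\setminus(T_1\cup T_2)$ into $B^j$ both induce isomorphisms on $\pi_1$.
\item[(d)] For $k\geq2$, the minimal manifold $P_{1+2k,4+2k}$ \cite[Section 6]{ABBKP}. It has $(\chi,c)=(k+1,8k+5)$, and its fundamental group is $\Z$ and is carried by a torus.
\end{itemize}
Put $U_0=S$, and for $j\geq1$ let $U_j$ be the sum of $S$ and $B^j$ along $T_2$. By van Kampen's theorem $U_j\setminus T_1$ is simply connected, and hence so is $U_j$. Now form the following sums.
\[
\begin{array}{c|c|l}
M_- & M_+ & \text{pairs }(\chi,c)\text{ realized}\\ \hline
E(k) & Z & c\text{ even},\quad 0\leq c\leq 8\chi-10\\
S_{1,1} & Z & c\text{ odd},\quad 1\leq c\leq 8\chi-17\\
S & Z & c\text{ even},\quad 364\leq c\leq 8\chi+2\\
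U_j & P_{1+2k,4+2k} & c=8\chi+1-2j,\quad \chi\geq 48+j
\end{array}
\]
The first three rows are simply connected minimal manifolds from the proofs of \cite[Theorems 22--24]{ABBKP}; on the line $c=0$ one may equally use the logarithmic transforms treated in Section \ref{elliptic}. The last row is the signature $-1$ construction of \cite[Theorem 24]{ABBKP}, carried out with $j$ copies of $B$. These sums are simply connected by van Kampen's theorem. They are minimal because a symplectic sum of minimal four-manifolds along surfaces of positive genus is minimal \cite{U06}.

In every row $M_-$ is simply connected and $\pi_1(M_+)$ is cyclic, so (\ref{star}) holds and the sum has an aperiodic form. The same is true of the sums of $S$ with the odd-signature manifolds in the proof of \cite[Theorem 23]{ABBKP}, whose tori have image of rank at most one in first homology. (These are the representatives chosen in \cite{U} for odd $c$ with $383\leq c\leq 8\chi-3$. The count below does not need them.)

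Finally, the first two rows contain every pair with $c\geq0$ and $\sigma\leq-16$. On each of the finitely many lines $\sigma=-15,\dots,2$, the third or fourth row contains all but finitely many pairs with $c\geq0$. This proves part (iii) and completes the proof of Theorem \ref{main}.

\end{document}
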